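# The dimensional crossover bound by deleting one vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomes, Sanchis and Silva proved that anisotropic bond percolation on $\mathbb Z^d\times\mathbb Z^s$ has an infinite cluster when $p$ is slightly below $p_c(d)$ and $q\ge 8d^2(p_c(d)-p)$. Their proof builds a dynamical coupling on an auxiliary multigraph. We replace that construction by a short induction on the number of vertices of a finite graph. The argument also improves the constant from $8d^2$ to $8d$.

## 1. Introduction

Let $d,s\ge1$ and $p,q\in[0,1]$. In $\mathbb Z^d\times\mathbb Z^s$, open each edge parallel to $\mathbb Z^d$ with probability $p$ and each edge parallel to $\mathbb Z^s$ with probability $q$, all independently. Let $p_c(d)$ be the critical probability of bond percolation on $\mathbb Z^d$.

**Theorem.** *Let $d,s\ge1$ and $p<p_c(d)$. If*
$$q\ \ge\ 8d\,\bigl(p_c(d)-p\bigr),$$
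*then almost surely there is an infinite open cluster in $\mathbb Z^d\times\mathbb Z^s$. For $d\ge2$ there is already one in the bilayer $\mathbb Z^d\times\{0,1\}$.*

### Previous results

The main theorem of Gomes, Sanchis and Silva [3, Theorem 1] gives an infinite cluster when $q\ge8d^2(p_c(d)-p)$ and $p_c(d)-p>0$ is sufficiently small. The theorem above contains it. They also observe that two layers suffice. Their argument uses $p_c(d)\le1/2$, so it covers $d\ge2$. For $d=1$ their statement follows from Kesten's theorem that the critical curve in $\mathbb Z^2$ is $p+q=1$ [5].

The proof in [3] has three parts:

1. Each edge between layers is split into $2d$ parallel edges, so that each direction has its own detour, called a "hook", to the next layer.
2. The cluster of the origin is explored edge by edge. The exploration records the accepted edges, the rejected edges, the reached vertices and their lifts.
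3. The outcomes are completed to an independent percolation on $\mathbb Z^d$, which is shown to be supercritical.

I know of no other proof of this bound. A related dynamical coupling appears in [2]. General strict inequalities between the thresholds of a graph and its quotients have been proved by essential enhancements [8] and by exploration couplings [7].

### What is new

The proof below uses no multigraph, hooks, exploration process or coupling. It compares two *disconnection probabilities* on a finite graph by deleting one vertex. Since the source set is arbitrary, the induction carries no record of earlier steps. The only independence needed is between fixed disjoint sets of edges.

This simplification also accounts for the better constant. An open edge between the layers now serves all $2d$ directions at once, instead of being divided among them.

Two ideas are borrowed. Using a second layer to compare with supercritical percolation on $\mathbb Z^d$ is the idea of [3]. Comparing models through the probability that a vertex misses a given set of neighbours goes back to McDiarmid [9] and Kuulasmaa [6]. No result of these papers is used.

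For $d\ge2$, the only facts quoted are Kolmogorov's zero–one law and the path-counting bounds [4, §1.4]
$$\frac1{2d}\le p_c(d)\le\frac23. \tag{1}$$
Sections 2 and 3 replace the whole proof in [3]. Section 4 treats $d=1$ by a standard contour count.

## 2. The comparison lemma

For a graph $G=(V,E)$, let $\widehat G$ be the bilayer with vertex set $V\times\{0,1\}$. It consists of two copies of $G$, whose edges are open with probability $p$, and a *rung* from $(v,0)$ to $(v,1)$ for each $v\in V$, open with probability $q$.

Write $\pi(v,t)=v$, and write $\widehat B=B\times\{0,1\}$ for $B\subseteq V$. The notation $S\nleftrightarrow T$ means that no open path joins $S$ to $T$. Paths of length zero are allowed.

**Lemma.** *Let $G$ be a finite simple graph with degrees at most $\Delta$. Suppose that $p,q,r\in[0,1]$ satisfy*
$$(1-q)(1-p)^k+q(1-p)^{2k}\le(1-r)^k\qquad\text{for }k=0,1,\dots,\Delta. \tag{2}$$
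*Consider $(p,q)$-percolation on $\widehat G$ and bond percolation with parameter $r$ on $G$. Then for all $A\subseteq V\times\{0,1\}$ and $B\subseteq V$,*
$$\mathbb P\bigl(A\nleftrightarrow\widehat B\text{ in }\widehat G\bigr)\ \le\ \mathbb P\bigl(\pi A\nleftrightarrow B\text{ in }G\bigr).$$

**Proof.** Take the two percolations to be independent, and induct on $|V|$. If $A$ is empty, both sides equal $1$; this covers $V=\varnothing$. If $\pi A$ meets $B$, both sides equal $0$.

Otherwise fix $(u,t)\in A$, so that $u\notin B$. Put $H=G-u$ and $A'=A\setminus\{(u,0),(u,1)\}$. Define two random sets:

- $N$ is the set of vertices of $\widehat H$ reached from $(u,t)$ by one open edge, or by the open rung at $u$ followed by one open edge.
- $K$ is the set of vertices joined to $B$ inside $H$ in the $r$-percolation.

Let $k$ be the number of neighbours of $u$ in $K$. Given $K$, the event $\pi N\cap K=\varnothing$ asks for $k$ specified edges to be closed if the rung at $u$ is closed, and $2k$ if it is open. Its conditional probability is therefore the left side of (2). Now
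$$
\begin{aligned}
\mathbb P\bigl(A\nleftrightarrow\widehat B\text{ in }\widehat G\bigr)
&\le \mathbb P\bigl(A'\cup N\nleftrightarrow\widehat B\text{ in }\widehat H\bigr)\\
&\le \mathbb P\bigl((\pi A'\cup\pi N)\cap K=\varnothing\bigr)\\
&\le \mathbb E\bigl[\mathbf 1_{\{\pi A'\cap K=\varnothing\}}\,(1-r)^k\bigr]\\
&=\mathbb P\bigl(\pi A\nleftrightarrow B\text{ in }G\bigr).
\end{aligned}
$$
The first line holds because every vertex of $A'\cup N$ is joined to $A$. The second is the induction hypothesis for $H$, applied conditionally on $N$, which depends only on edges outside $\widehat H$. The third is (2), applied conditionally on $K$.

For the last line, an open path from $\pi A$ to $B$ either avoids $u$ or steps into $K$ after its last visit to $u$. Hence $\pi A\nleftrightarrow B$ exactly when $\pi A'$ misses $K$ and the $k$ edges from $u$ to $K$ are closed. The states of the edges at $u$ are independent of $K$, so the equality follows. ∎

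## 3. Proof of the theorem for $d\ge2$

Since $q\le1$, the hypothesis and (1) give $\frac3{8d}\le p<\frac23$. Set
$$M=\frac1p+\frac{2d}{1-p},\qquad r=p+\frac qM .$$
If $p\ge\frac1{2d}$, then $M<2d+6d$. If $p<\frac1{2d}\le\frac14$, then $M\le\frac{8d}3+\frac{8d}3$. In both cases $M<8d$, so $r>p_c(d)$. Also $r<1$, because $(1-p)M>1$.

We check (2) with $\Delta=2d$. Let $0\le k\le2d$ and $x=(1-p)^k$. Bernoulli's inequality gives $1/x\ge1+\frac{kp}{1-p}$, so
$$1-x\ \ge\ \frac{kp}{1-p+kp}\ \ge\ \frac{k}{(1-p)M}.$$
Using Bernoulli's inequality again,
$$(1-q)x+qx^2=x\bigl(1-q(1-x)\bigr)\le x\Bigl(1-\frac{q}{(1-p)M}\Bigr)^{k}=(1-r)^k .$$

Apply the lemma with $G$ the box $\{-n,\dots,n\}^d$, with $B$ its boundary, and with $A=\{(0,0)\}$. It shows that the cluster of the origin in $\mathbb Z^d\times\{0,1\}$ reaches distance $n$ with probability at least $\theta(r)$, the percolation probability of $\mathbb Z^d$ at parameter $r$.

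Letting $n\to\infty$, this cluster is infinite with probability at least $\theta(r)>0$. By the zero–one law, the bilayer almost surely contains an infinite cluster. Finally, $\mathbb Z^d\times\mathbb Z^s$ contains a copy of the bilayer with the same edge probabilities. ∎

## 4. Proof of the theorem for $d=1$

Here $p_c(1)=1$, so there is no supercritical model on $\mathbb Z$ to compare with, and we use Peierls' argument. It suffices to take $s=1$. Horizontal edges of $\mathbb Z^2$ are then open with probability $p$, and vertical edges with probability $q\ge8(1-p)>0$.

Suppose that all vertices of $\{0\}\times\{0,\dots,m\}$ lie in finite clusters. The outer boundary of the union of these clusters is a dual circuit that surrounds the segment and crosses only closed edges (see [4, §1.4]). Let $n$ be its number of vertical steps, so that $n\ge m$. The circuit crosses the vertical axis both above and below the origin. It therefore visits one of the $n$ points $(\frac12,j-\frac12)$ with $1\le j\le n$.

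Starting from that point, the circuit is determined by the directions of its $n$ vertical steps and by the signed lengths, possibly zero, of the $n+1$ horizontal runs before, between and after them. A vertical step crosses a closed edge with probability $1-p$, and a horizontal step does so with probability $1-q$. Since
$$\sum_{\ell\in\mathbb Z}(1-q)^{|\ell|}=\frac{2-q}{q}\le\frac2q,$$
the probability that such a circuit exists is at most
$$\sum_{n\ge m}n\,\bigl(2(1-p)\bigr)^n\Bigl(\frac2q\Bigr)^{n+1}\ \le\ \frac2q\sum_{n\ge m}n\,2^{-n}.$$
This tends to $0$ as $m\to\infty$. Hence an infinite cluster exists almost surely. ∎

## 5. The crossover exponent

The consequences for the exponent follow as in [3]. Let $q_c(p)$ be the supremum of the values of $q$ for which there is almost surely no infinite cluster. The theorem gives
$$q_c(p)\le8d\,(p_c(d)-p).$$
So the crossover exponent
$$\psi=\lim_{p\uparrow p_c(d)}\frac{\log q_c(p)}{\log(p_c(d)-p)}$$
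is at least $1$ whenever it exists.

Let $\chi_p(d)$ be the mean cluster size on $\mathbb Z^d$. Sanchis and Silva [10] proved that $q_c(p)\ge1/(2s\chi_p(d))$ for $p<p_c(d)$. For $d\ge11$, Fitzner and van der Hofstad [1] proved that $\chi_p(d)$ is of order $(p_c(d)-p)^{-1}$. In these dimensions $q_c(p)$ is therefore of order $p_c(d)-p$, and $\psi=1$. This recovers [3, Theorem 2].
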